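\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{introA}{Corollary~\ref{cor:fibonacci}}
\newtheorem*{introB}{Theorem~\ref{theo:detect}}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hofib}{hofib}

\title{The quandle homology of the knot $n$-quandle in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanaka and Taniguchi determined the second quandle homology group of the knot $n$-quandle. We determine its integral quandle homology in every degree, for every oriented knot and every $n>1$. For a prime knot with infinite knot $n$-quandle, the $k$-th group is free abelian and its rank is the $k$-th Fibonacci number. The third group detects the unknot for every $n>1$ and counts the prime summands for every $n>2$. We also treat twist spun knots, and non-split links whose prime summands have aspherical branched covers.
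\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The knot quandle $Q(K)$ of Joyce \cite{Joyce} and Matveev \cite{Matveev} determines a knot $K\subset S^3$ up to orientation. Forcing the $n$-th power of every right translation to be the identity turns it into the knot $n$-quandle $Q_n(K)$. This quotient is closely tied to the $n$-fold cyclic branched covering space $M^n_K$ of $K$ \cite{Winker,HS}.

The quandle homology groups $H^Q_k$ were introduced in \cite{CJKLS}. Eisermann \cite{Eisermann} proved that $H_2^Q(Q(K))\cong\Z$ for every nontrivial knot. Tanaka and Taniguchi \cite{TT} proved that $H_2^Q(Q_n(K))$ is the cyclic subgroup of $\pi_1(M^n_K)$ generated by the longitude, and found its order in all cases. Their tool, the covering theory of quandles, is specific to degree two. To our knowledge, the homology in all degrees was known for only two kinds of nontrivial knot $n$-quandles: the dihedral quandles of odd order and the tetrahedral quandle \cite{Clauwens,Nosaka13,NosakaA}.

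In this paper we determine $H^Q_k(Q_n(K))$ for all $k$, all $n>1$ and all $K$. The answer, Theorem~\ref{theo:main}, consists of three rational generating functions, from which the rank and all torsion summands can be read off. Here are two of its consequences.

\begin{introA}
Let $K$ be a connected sum of $r\geq1$ prime knots whose $n$-fold cyclic branched covers have infinite fundamental groups; the last condition is automatic for $n>5$. Then $H^Q_k(Q_n(K))\cong\Z^{f_k}$ for all $k\ge1$, where $f_1=f_2=1$ and $f_k=f_{k-1}+rf_{k-2}$.
\end{introA}

\begin{introB}
$(1)$ For every $n>1$, the group $H^Q_3(Q_n(K))$ vanishes only for the unknot.
$(2)$ For every $n>2$, it determines the number of prime summands of $K$. It also determines the number of trefoil summands for $n=3,4,5$, and the number of cinquefoil summands for $n=3$.
$(3)$ The groups $H^Q_2(Q_n(K))$ and $H^Q_3(Q_n(K))$ together determine $H^Q_k(Q_n(K))$ for all $k$.
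\end{introB}

By contrast, the second group does not distinguish the unknot from $2$-bridge knots when $n=2$, and it equals $\Z$ for all nontrivial knots when $n>5$.

\subsection{Strategy to compute}
We write $Q_n(K)$ as a coset quandle $P\backslash G$. Here $G$ is the fundamental group of the mapping torus $W$ of the covering transformation of $M^n_K$, and $P=A\times\langle m\rangle$ is generated by the longitude and the meridian. Up to a shift of degree, the quandle homology is the homology of the homotopy fiber of
\[
BA\longrightarrow Z=BG\cup_{BA\times S^1}(BA\times D^2).
\]
If $A$ is infinite, then $Z$ is a wedge of a $3$-sphere and one space for each prime summand, and the map is null-homotopic.

The main difficulty comes from prime knots with finite $\pi_1(M^n_K)$, for which $Z$ has homology in infinitely many degrees. In that case the $3$-sphere fibration $W\to BG$ extends over $Z$, and its total space is a $2$-connected $5$-complex, hence a suspension. This reduces the whole computation to one extension problem in degree three, which we solve by comparing the degrees of two branched coverings.

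\subsection{Remarks}
We describe the relation with \cite{NosakaA} and with \cite{TT}.

Building on work of Clauwens and Mostovoy, Nosaka \cite{NosakaA} realized the rack space of a connected quandle as the homotopy fiber of a map from $BG$ to a double mapping cylinder; see also \cite{NosakaB}. Earlier relatives are the description of the rack space of a link in \cite{FRS} and a pushout used for Hurwitz spaces in \cite{EVW}. Our Theorem~\ref{theo:model} is a variant of Nosaka's model, for the quandle complex and without a connectedness assumption. Its proof, like his, uses an amalgamated product of simplicial groups, and we claim no novelty for that idea.

The homology computations of \cite{NosakaA} concern finite quandles, at primes not dividing the order of a point stabilizer in the inner automorphism group. They give the full homology of the dihedral quandles of odd order, which are the knot $2$-quandles of $2$-bridge knots; for these see also \cite{Clauwens,Nosaka13} and the work of Ishikawa cited in \cite{NosakaA}. They also give that of the tetrahedral quandle $Q_3(3_1)$. The new cases here are the infinite knot $n$-quandles and the remaining primes for the finite ones. The latter include the prime $2$ for the octahedral quandle $Q_4(3_1)$, the prime $5$ for the icosahedral quandle $Q_5(3_1)$ and the prime $3$ for the dodecahedral quandle $Q_3(5_1)$.

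From \cite{TT} we take the order of the longitude, as recalled in Proposition~\ref{prop:TT}. In degree two our theorem returns the main result of \cite{TT}, but it does not compute that order anew.

\subsection{Organization}
Section~\ref{sect:quandle} fixes notation and recalls the facts about knots that we need. The homotopy fiber model is established in Section~\ref{sect:model}, and two lemmas on loop spaces are proved in Section~\ref{sect:loop}. Section~\ref{sect:homology} contains the computation and its consequences. Section~\ref{sect:related} deals with twist spins, knot quandles and links. Our result for links is only partial.

\section{Quandles}\label{sect:quandle}

A \emph{quandle} is a set $X$ with an operation $*$ such that $x*x=x$, each map $x\mapsto x*y$ is bijective, and $(x*y)*z=(x*z)*(y*z)$. Let $C^Q_k(X)$ be the free abelian group on $X^k$ modulo the \emph{degenerate} tuples, that is, those with two equal neighboring entries. The quandle homology $H^Q_k(X)$ is the homology with respect to
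\[
\partial(x_1,\dots,x_k)=\sum_{i=2}^k(-1)^i\bigl((x_1,\dots,\widehat{x_i},\dots,x_k)-(x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_k)\bigr).
\]

Let $G$ be a group with subgroups $P_j=A_j\times\langle m_j\rangle$ for $1\le j\le c$, where each $m_j$ has infinite order. The associated \emph{coset quandle} is
\begin{equation}\label{eq:coset}
X=\bigsqcup_j P_j\backslash G,\qquad P_ig*P_jh=P_i\,gh^{-1}m_jh .
\end{equation}

Fix an oriented knot $K\subset S^3$ and an integer $n>1$. Put $M=M^n_K$ and $\Gamma=\pi_1(M)$. Let $\tilde K\subset M$ be the branch set and let $\varphi$ be the covering transformation given by a positive meridian. The mapping torus
\[
W=(M\times\R)/\bigl((x,s)\sim(\varphi(x),s+1)\bigr)
\]
contains the torus $T=\tilde K\times S^1$, where $S^1=\R/\Z$. We take a base point on $T$ and write $l$ and $m$ for the classes of the two factors of $T$ in $G=\pi_1(W)=\Gamma\rtimes\langle m\rangle$. Put
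\[
A=\langle l\rangle\subset\Gamma,\qquad d=|A|,\qquad P=A\times\langle m\rangle .
\]
The element $m^n$ is central. The quotient $G/\langle m^n\rangle$ is the knot group modulo the $n$-th power of a meridian, and $m$ and $l$ correspond to the meridian and the longitude. In particular, $m$ normally generates $G$. By \cite{HS} (see also \cite[Proposition~3.1]{TT}), the quandle $Q_n(K)$ is isomorphic to the coset quandle $P\backslash G$.

We need two maps. The first is the map $\theta\colon W\to S^3$ induced by the branched covering. For the second, map the exterior $E(K)$ onto $S^3$ by collapsing each boundary meridian to a point of $K$. This lifts to an equivariant map $E_\infty\to M$ from the infinite cyclic cover. Pairing the lift with an equivariant function $E_\infty\to\R$, we obtain
\[
\sigma\colon (E(K),\partial E(K))\to(W,T).
\]
The composite $\theta\sigma$ is the collapsing map, and $\sigma$ sends the meridian and the preferred longitude to the two factors of $T$, up to homotopy in $T$.

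We call a prime knot \emph{spherical} or \emph{aspherical} (for the given $n$) according as $\Gamma$ is finite or infinite.

\begin{prop}[{\cite[Subsections~5.1 and~6.3]{TT}}]\label{prop:TT}
If $K$ is an aspherical prime knot, then $M$ is an aspherical manifold and $d=\infty$. If $K$ is a spherical prime knot, then $(K,n)$ appears in Table~\ref{table}, which gives $N=|\Gamma|$ and $d$.
\end{prop}

\begin{table}[ht]
\[
\begin{array}{c c|c c|c c c}
\toprule
K&n&N&d&e&\kappa&\delta\\
\midrule
S(\alpha,\beta)&2&\alpha&1&\alpha&(\alpha-1)/2&1\\
M(b;\frac12,\frac{\beta_2}3,\frac{\beta_3}3)&2&24\mu_1&2&12\mu_1&12\mu_1-1&1\\[2pt]
M(b;\frac12,\frac{\beta_2}3,\frac{\beta_3}5)&2&120\mu_2&4&30\mu_2&60\mu_2-2&2\\
3_1&3&8&2&4&2&2\\
3_1&4&24&4&6&5&1\\
3_1&5&120&10&12&22&2\\
5_1&3&120&6&20&38&2\\
\bottomrule
\end{array}
\]
\caption{The spherical prime knots.}\label{table}
\end{table}

In the table, $S(\alpha,\beta)$ is a $2$-bridge knot, so $\alpha\geq3$ is odd. The next two rows are Montesinos knots, with
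$\mu_1=6\,|{-b}+\frac12+\frac{\beta_2}3+\frac{\beta_3}3|$ and $\mu_2=30\,|{-b}+\frac12+\frac{\beta_2}3+\frac{\beta_3}5|$.
The last three columns are defined by
\[
e=N/d,\qquad \kappa=(N-d)/n,\qquad \delta=\gcd(d,\kappa).
\]
Note that $\delta$ divides $e$ in every row.

Now let $K$ be the connected sum of prime knots $K_1,K_2,\dots$, and let an index $i$ refer to $K_i$. Then $\Gamma$ is the free product of the $\Gamma_i$, the group $G$ is the product of the $G_i$ amalgamated along $\langle m\rangle$, and $l=l_1l_2\cdots$. Hence $d=\infty$ as soon as two of the $l_i$ are nontrivial. Together with Proposition~\ref{prop:TT}, this gives the following.

\begin{lemm}\label{lemm:finite_d}
A nontrivial knot $K$ has $d<\infty$ if and only if $K=K_1\#K'$, where $K_1$ is a spherical prime knot, $K'$ is a sum of $2$-bridge knots, and $K'$ is trivial unless $n=2$. In that case $l=l_1$.
\end{lemm}

\section{A homotopy fiber model for quandle homology}\label{sect:model}

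Let $X$ be the coset quandle \eqref{eq:coset}. Let $Z$ be the homotopy pushout of
\[
BG\longleftarrow\bigsqcup_jBP_j\longrightarrow\bigsqcup_jBA_j .
\]
In other words, $Z$ is obtained from $BG$ by attaching each $BA_j\times D^2$ along $BA_j\times S^1=BP_j$.

\begin{theo}\label{theo:model}
For every $k\geq0$ we have $H^Q_{k+1}(X)\cong\bigoplus_jH_k\bigl(\hofib(BA_j\to Z)\bigr)$.
\end{theo}

\begin{proof}
\emph{Step 1: a simplicial group.}
Let $R$ be the singular simplicial group of the additive group $\R$. It is contractible and contains $\Z$ as a constant subgroup. Put $\cP_j=A_j\times R$, and embed $P_j$ in it by sending $m_j$ to $1\in\Z$. Let $\cG$ be the simplicial group obtained by amalgamating $G$ with all the $\cP_j$ along the $P_j$.

In each simplicial degree the amalgamating maps are injective, so the classifying space of the amalgam is the homotopy pushout of the classifying spaces \cite[Theorem~1B.11]{Hatcher}. Realization commutes with homotopy pushouts, and $\cP_j\to A_j$ is a weak equivalence. Hence $B\cP_j\to B\cG$ is a model of $BA_j\to Z$, and its homotopy fiber is $\cP_j\backslash\cG$. It remains to compute the homology of $Y=\bigsqcup_j\cP_j\backslash\cG$.

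\emph{Step 2: normal forms.}
For $x=P_jg\in X$ and a simplex $t$ of $R\subset\cP_j$, put $x^t=g^{-1}tg$. This does not depend on $g$, since $P_j$ commutes with $R$. For $x_0=P_jg$, put
\[
[x_0;x_1^{t_1},\dots,x_k^{t_k}]=\cP_j\,g\,x_1^{t_1}\cdots x_k^{t_k}\in Y .
\]
A letter with $t_i=0$ can be deleted. If $x_{i-1}=x_i$, the word can also be shortened: we merge two letters if $i>1$, and delete the first letter if $i=1$. Finally, since $x^th=h(xh)^t$ for $h\in G$, replacing $t_i$ by $t_i+1$ has the same effect as applying to the labels the operator
\[
\tau_i(x_0,\dots,x_k)=(x_0*x_i,\dots,x_{i-1}*x_i,x_i,\dots,x_k).
\]
The operators $\tau_1,\dots,\tau_k$ commute and preserve the set $X_k$ of nondegenerate $(k+1)$-tuples. So they define an action of $\Z^k$ on $X_k$.

Fix a simplicial degree and a set of representatives for the nonzero cosets of $\Z$ in $R$. By the normal form theorem for amalgams \cite[Chapter~I]{Serre}, each simplex of $Y$ is uniquely of the form
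\[
\cP_{j_0}\,g_0t_1g_1\cdots t_kg_k ,
\]
where $t_i\in\cP_{j_i}$ is one of these representatives, $g_i$ lies in a fixed transversal of $P_{j_i}\backslash G$, and $g_{i-1}\notin P_{j_i}$ whenever $j_{i-1}=j_i$. Put $x_i=P_{j_i}g_i\cdots g_k$. The simplex then equals $[x_0;x_1^{t_1},\dots,x_k^{t_k}]$, and the sequences $(j_i,g_i)$ allowed above correspond bijectively to the tuples $(x_0,\dots,x_k)\in X_k$.

\emph{Step 3: cells.}
Let $Y^k\subset Y$ be the simplicial subset represented by words with at most $k$ letters. By Step~2, the simplices of $Y^k$ outside $Y^{k-1}$ form the set $X_k\times_{\Z^k}(R\setminus\Z)^k$. Hence
\[
C_*(Y^k,Y^{k-1})\cong\Z[X_k]\otimes_{\Z[\Z^k]}C_*\bigl((R,\Z)^k\bigr),
\]
where $(R,\Z)^k$ is the $k$-fold product of pairs. The second factor is a complex of free $\Z[\Z^k]$-modules. Its homology is concentrated in degree $k$, where it is free of rank one on the cube $[0,1]^k$. Therefore $H_*(Y^k,Y^{k-1})$ is concentrated in degree $k$ and equals $\Z[X_k]=C^Q_{k+1}(X)$. As for cellular homology, $H_*(Y)$ is the homology of the complex formed by these groups.

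The generator $(x_0,\dots,x_k)$ is the cube $(t_1,\dots,t_k)\mapsto[x_0;x_1^{t_1},\dots,x_k^{t_k}]$. Its face $t_i=0$ is labeled by the tuple with $x_i$ deleted. Its face $t_i=1$ is labeled by $\tau_i(x_0,\dots,x_k)$ with $x_i$ deleted. A face with a degenerate label lies in $Y^{k-2}$ and contributes nothing. So the differential is the quandle differential, up to a global sign.
\end{proof}

\section{Homology of loop spaces}\label{sect:loop}

From now on, $q$ denotes a prime power greater than $1$ or the symbol $\infty$. For a positive integer $a$, put $[a]=1$ if $q$ divides $a$ and $[a]=0$ otherwise; for $q=\infty$ we always put $[a]=0$. For a group $H\cong\Z^b\oplus\bigoplus_i\Z/a_i$, the number $\nu_q(H)=\sum_i[a_i]$ depends only on $H$. For a graded group $H_*$ of finite type, put
\[
\Phi_q(H_*)=\sum_{k\ge0}\bigl(\rank H_k+(1+t)\,\nu_q(H_k)\bigr)t^k .
\]
We apply $\Phi_q$ to spaces and to free chain complexes through their integral homology. For $q=p^j$ it is the Poincar\'e series of the $j$-th page of the mod $p$ Bockstein spectral sequence.

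These series determine $H_*$. Indeed, $\Phi_\infty$ gives the ranks, $(\Phi_q-\Phi_\infty)/(1+t)$ gives the numbers $\nu_q(H_k)$, and $\Z/p^j$ occurs $\nu_{p^j}-\nu_{p^{j+1}}$ times in the primary decomposition.

Each $\Phi_q$ is additive on direct sums. It is multiplicative on tensor products of complexes by the K\"unneth formula, because $\Z/a\otimes\Z/a'$ and $\operatorname{Tor}(\Z/a,\Z/a')$ are both cyclic of order $\gcd(a,a')$. For a simply connected space $Y$ of finite type, put
\[
w_q(Y)=1-\frac1{\Phi_q(\Omega Y)} .
\]
If $Y=\Sigma Y'$ with $Y'$ a CW complex with one vertex, then $\Omega Y$ is equivalent, as a monoid, to the James construction $J(Y')$. The cellular chain algebra of $J(Y')$ is the tensor algebra on the reduced chain complex of $Y'$ \cite{James}. Thus
\begin{equation}\label{eq:james}
w_q(\Sigma Y')=\Phi_q(Y')-1=t^{-1}\bigl(\Phi_q(\Sigma Y')-1\bigr).
\end{equation}

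\begin{lemm}\label{lemm:wedge}
We have $w_q(Y_1\vee Y_2)=w_q(Y_1)+w_q(Y_2)$.
\end{lemm}

\begin{proof}
By Ganea's theorem \cite{Ganea}, $\Omega(Y_1\vee Y_2)\simeq\Omega Y_1\times\Omega Y_2\times\Omega\Sigma(\Omega Y_1\wedge\Omega Y_2)$. Put $\phi_i=\Phi_q(\Omega Y_i)$. By \eqref{eq:james}, the series of this product is $\phi_1\phi_2/(1-(\phi_1-1)(\phi_2-1))$. Its reciprocal is $\phi_1^{-1}+\phi_2^{-1}-1$.
\end{proof}

\begin{lemm}\label{lemm:lens}
Let $Y$ be a simply connected space whose reduced homology is finitely generated and concentrated in degrees $3$ and $4$.
\begin{itemize}
\item[$(1)$] We have $w_q(Y)=t^{-1}(\Phi_q(Y)-1)$.
\item[$(2)$] Let $\Lambda$ be a $3$-dimensional lens space with fundamental group of order $a\geq1$, and let $f\colon\Lambda\to Y$ be a map such that $f_*[\Lambda]$ has infinite order. Then
\[
\Phi_q(\hofib f)=1+\frac{\Phi_q(U)}{1-w_q(Y)},
\]
where $U_1=\Z/a$, $U_2=H_3(Y)/\langle f_*[\Lambda]\rangle$, $U_3=H_4(Y)$, and $U_k=0$ otherwise.
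\end{itemize}
\end{lemm}

\begin{proof}
The space $Y$ has a finite CW model with one vertex and all other cells in dimensions $3$, $4$ and $5$ \cite[Proposition~4C.1]{Hatcher}. By the Freudenthal theorem, the attaching maps of the $4$-cells and then of the $5$-cells desuspend. So $Y\simeq\Sigma Y'$, where $Y'$ has one vertex and all other cells in dimensions $2$, $3$ and $4$. Now (1) follows from \eqref{eq:james}.

For (2), let $V$ be the reduced cellular chain complex of $Y'$. Let $J=J(Y')$, and let $\mathcal T=\Z\oplus(V\otimes\mathcal T)$ be its cellular chain algebra. Write $\Lambda=\Lambda^2\cup_\psi D^3$ with $\Lambda^2=S^1\cup_aD^2$. Since $Y$ is $2$-connected, we may assume that $f$ is constant on $\Lambda^2$. The induced map $S^3\to Y$ has an adjoint $\hat f\colon S^2\to J$. Up to homotopy, $\hofib f$ is obtained from $\Lambda^2\times J$ by attaching $D^3\times J$ along
\[
S^2\times J\to\Lambda^2\times J,\qquad (x,\omega)\mapsto(\psi(x),\hat f(x)\omega).
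\]
So its chain complex is the mapping cone of the right $\mathcal T$-linear map $\Sigma^2\mathcal T\to C_*(\Lambda^2)\otimes\mathcal T$ that sends the generator to a cycle $z$ representing $(\psi,\hat f)_*[S^2]$. Homologous cycles $z$ give chain homotopic maps.

Since $H_2(\Lambda^2)=0$ and $H_1(J)=0$, we have $H_2(\Lambda^2\times J)=H_2(J)\cong H_3(Y)$. We may therefore take $z=\mathrm{pt}\otimes v$, where $v\in V_2$ represents $\pm f_*[\Lambda]$. The mapping cone then splits as
\[
\Z\oplus\Bigl(\tilde C_*(\Lambda^2)\oplus\operatorname{Cone}\bigl(\Sigma^2\Z\xrightarrow{\,v\,}V\bigr)\Bigr)\otimes\mathcal T .
\]
The complex in the large parentheses has homology $U$, because the class of $v$ has infinite order. Finally, $\Phi_q(\mathcal T)=1/(1-w_q(Y))$.
\end{proof}

\section{The quandle homology groups of the knot $n$-quandle}\label{sect:homology}

With the notation of Section~\ref{sect:quandle}, put
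\[
Z_K=BG\cup_{BP}(BA\times D^2),\qquad Z'_K=BG\cup_mD^2\subset Z_K,\qquad F_K=\hofib(BA\to Z_K).
\]
Theorem~\ref{theo:model} gives $H^Q_{k+1}(Q_n(K))\cong H_k(F_K)$. The spaces $Z_K$ and $Z_K'$ are simply connected, because $m$ normally generates $G$. They have finite type, since $G$ is an amalgam along $\langle m\rangle$ of groups of closed aspherical manifolds and finite-by-cyclic groups. Hence $F_K$ also has homology of finite type. Our goal is the series
\[
\Psi_q(K)=\Phi_q(F_K)=\sum_{k\geq1}\Bigl(\rank H^Q_k(Q_n(K))+(1+t)\,\nu_q\bigl(H^Q_k(Q_n(K))\bigr)\Bigr)t^{k-1}.
\]

\begin{lemm}\label{lemm:W}
The manifold $W$ has the integral homology of $S^1\times S^3$, with $H_1(W)$ generated by $m$ and $H_3(W)$ generated by $[M]$. The space $Z'_K$ is $2$-connected.
\end{lemm}

\begin{proof}
The group $G$ maps onto $\Z$ and is normally generated by $m$, so $H_1(W)=\Z m$. By Poincar\'e duality, $H_3(W)$ is generated by the fiber and $H_2(W)$ is torsion free. Since $\chi(W)=0$, we get $H_2(W)=0$. The group $H_2(Z'_K)=H_2(G)$ is a quotient of $H_2(W)$, so it vanishes too.
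\end{proof}

\subsection{The case of prime knots}

\begin{prop}\label{prop:aspherical}
If $K$ is an aspherical prime knot, then $w_q(Z'_K)=t^2+t^3$.
\end{prop}

\begin{proof}
Here $BG=W$. So the reduced homology of $Z'_K$ is $\Z$ in degrees $3$ and $4$ and zero otherwise. Apply Lemma~\ref{lemm:lens}(1).
\end{proof}

For the rest of this subsection, $K$ is a spherical prime knot. By the orbifold theorem \cite{BP}, the manifold $M$ has a spherical metric invariant under $\varphi$. We identify its universal cover with the unit sphere $\Sph\subset\mathbb C^2$. The component $C$ of the preimage of $\tilde K$ through the base point is a great circle. We orient $\Sph$ and $C$ by lifting the orientations of $S^3$ and $K$. Choose coordinates so that $C=\{z_2=0\}$ and so that the rotations
\[
\rho_s(z_1,z_2)=(z_1,e^{2\pi is/n}z_2)\qquad(s\in\R)
\]
turn around $C$ in the positive sense. Then $\rho_1$ covers $\varphi$. The group $A$ is the stabilizer of $C$ in $\Gamma$. It acts freely on $C$, so it preserves the orientations of both coordinate planes. Hence it acts diagonally and commutes with every $\rho_s$.

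To treat $Z_K$ and $Z'_K$ together, let $A_0$ be either $A$ or the trivial group. Put $a=|A_0|$, $P_0=A_0\times\langle m\rangle$ and $\Lambda=A_0\backslash\Sph$. The map
\[
\pi\colon\Lambda\times S^1\to W,\qquad \pi(x,s)=[\rho_s(x),s],
\]
is the covering associated with $P_0\subset G$, and it has degree $N/a$. Define
\[
\hat Z=W\cup_\pi(\Lambda\times D^2),
\]
and let $f\colon\Lambda\to\hat Z$ be the inclusion of $\Lambda\times\{0\}$.

\begin{lemm}\label{lemm:finite_model}
The homotopy fiber of $f$ is weakly equivalent to $F_K$ if $A_0=A$, and to $\Omega Z'_K$ if $A_0$ is trivial.
\end{lemm}

\begin{proof}
Passing to first Postnikov sections gives the commutative diagram
\[
\begin{array}{ccccc}
W&\longleftarrow&\Lambda\times S^1&\longrightarrow&\Lambda\\
\downarrow&&\downarrow&&\downarrow\\
BG&\longleftarrow&BP_0&\longrightarrow&BA_0 .
\end{array}
\]
The homotopy fibers of the vertical maps are the universal covers $\Sph\times\R$, $\Sph\times\R$ and $\Sph$, and the horizontal maps induce equivalences between them. So both squares are homotopy cartesian. Let $Z$ be the homotopy pushout of the lower row; it is $Z_K$ or $Z'_K$, respectively. The homotopy pushout of the upper row is $\hat Z$. By Puppe's theorem \cite{Puppe}, the square formed by $\Lambda\to\hat Z$ and $BA_0\to Z$ is again homotopy cartesian. Hence these two maps have the same homotopy fiber.
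\end{proof}

\begin{lemm}\label{lemm:extension}
The space $\hat Z$ is simply connected, and its reduced homology is concentrated in degrees $3$ and $4$. We have $H_4(\hat Z)\cong\Z/(N/a)$ and $f_*[\Lambda]=(N/a)[M]$, and this class has infinite order. If $A_0$ is trivial, then $H_3(\hat Z)=\Z[M]$. If $A_0=A$, then
\[
H_3(\hat Z)\cong(\Z[M]\oplus\Z\xi)/\langle d\xi+\kappa[M]\rangle .
\]
\end{lemm}

\begin{proof}
We have $\pi_1(\hat Z)=G/\langle\langle m\rangle\rangle=1$ and $H_k(\hat Z,W)\cong H_{k-2}(\Lambda)$. The connecting homomorphism sends $x\in H_{k-2}(\Lambda)$ to $\pm\pi_*(x\times[S^1])$. By Lemma~\ref{lemm:W}, it is an isomorphism for $k=2$, and it is multiplication by $\pm N/a$ for $k=5$. This gives the homology outside degree $3$, together with an exact sequence
\[
0\to\Z[M]\to H_3(\hat Z)\to\Z/a\to0 .
\]
The map $f$ is homotopic to the covering $\Lambda\to M\subset W$, which has degree $N/a$. Only the last assertion remains.

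Let $A_0=A$. The lens space $\Lambda$ has a cell structure with $1$-skeleton $A\backslash C=\tilde K$, one $3$-cell, and one $2$-cell given by the disk $\Delta=\{z_2\in\R_{\geq0}\}\subset\Sph$. So $\hat Z$ is obtained from $Y=W\cup_T(\tilde K\times D^2)$ by attaching a $4$-cell and a $5$-cell. Since $\tilde K\times D^2\simeq S^1$, excision gives $H_3(Y)\cong H_3(W,T)$. Therefore $H_3(\hat Z)\cong H_3(W,T)/\langle\eta\rangle$, where $\eta$ is the class of the map
\[
\pi_\Delta\colon(\Delta\times S^1,\,C\times S^1)\to(W,T),\qquad(x,s)\mapsto[\rho_s(x),s].
\]

Put $\xi=\sigma_*[E(K)]\in H_3(W,T)$. In the exact sequence
\[
0\to\Z[M]\to H_3(W,T)\xrightarrow{\ \partial\ }H_2(T)\to0,
\]
the class $\partial\xi$ generates $H_2(T)$. So $[M]$ and $\xi$ form a basis of $H_3(W,T)$. We also use the homomorphism
\[
\deg=\theta_*\colon H_3(W,T)\to H_3(S^3,K)=\Z,
\]
which satisfies $\deg[M]=n$ and $\deg\xi=1$.

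The quotient $\langle\rho_1\rangle\backslash\Sph$ is an oriented $3$-sphere. The map $(x,s)\mapsto\rho_s(x)$ exhibits $\Delta\times S^1$ as the exterior of $C$ in this sphere, with the circles $\{x\}\times S^1$ as positive meridians. We orient $\Delta\times S^1$ accordingly. Then $\theta\pi_\Delta$ is the collapsing map of this exterior, followed by the orientation-preserving branched covering $\langle\rho_1\rangle\backslash\Sph\to S^3$. That covering has degree $Nn/n=N$, so $\deg\eta=N$.

On the boundary, $\pi_\Delta$ sends the positive meridian to the second factor of $T$, and the positively oriented longitude $C\times\{0\}$ to $d$ times the first factor. The map $\sigma$ does the same with $1$ in place of $d$. Both boundary tori are oriented as boundaries of knot exteriors, so $\partial\eta=d\,\partial\xi$. Hence $\eta=d\xi+y[M]$ for some integer $y$. Applying $\deg$ gives $N=d+ny$, that is, $y=\kappa$.
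\end{proof}

\begin{prop}\label{prop:spherical}
If $K$ is a spherical prime knot, then
\[
\Psi_q(K)=\frac{1-t+[d]\,t+[N/\delta]\,t^2}{1-t-[\delta]\,t^2-[e]\,t^3},
\qquad
w_q(Z'_K)=[N]\,\frac{t^2+t^3}{1-t+t^2}.
\]
\end{prop}

\begin{proof}
We apply Lemma~\ref{lemm:lens} to $f\colon\Lambda\to\hat Z$, first with $A_0=A$. By Lemma~\ref{lemm:extension}, we have $H_3(\hat Z)\cong\Z\oplus\Z/\delta$ and $H_4(\hat Z)\cong\Z/e$. Thus
\[
1-w_q(\hat Z)=1-t^2-(1+t)\bigl([\delta]t^2+[e]t^3\bigr)=(1+t)\bigl(1-t-[\delta]t^2-[e]t^3\bigr).
\]
The group $U_2$ is generated by $\xi$ and $[M]$ with the relations $d\xi+\kappa[M]=0$ and $e[M]=0$. The relation matrix has determinant $de=N$. The greatest common divisor of its entries is $\delta$, because $\delta$ divides $e$. So $U_2\cong\Z/\delta\oplus\Z/(N/\delta)$, and
\[
\Phi_q(U)=(1+t)\bigl([d]t+([\delta]+[N/\delta])t^2+[e]t^3\bigr).
\]
The first formula now follows from Lemmas~\ref{lemm:lens}(2) and~\ref{lemm:finite_model}.

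For trivial $A_0$, the same computation applies with $(d,e,\delta)$ replaced by $(1,N,1)$. It gives $\Phi_q(\Omega Z'_K)=(1-t+[N]t^2)/(1-t-[N]t^3)$, which is equivalent to the second formula.
\end{proof}

\subsection{The case of composite knots}
Let $K$ be an arbitrary knot. Counting with multiplicity, let $r$ be the number of its aspherical prime summands, and let $N_1,\dots,N_h$ be the values of $N$ for its spherical prime summands. Put
\[
s_q=\#\{i\mid q\text{ divides }N_i\},\qquad u_q=rt^2+\frac{s_q\,t^2}{1-t+t^2},
\]
with $s_\infty=0$. When $K$ is nontrivial and $d<\infty$, we number the summands so that $N_1$ belongs to the knot $K_1$ of Lemma~\ref{lemm:finite_d}.

\begin{prop}\label{prop:Zprime}
We have $w_q(Z'_K)=(1+t)u_q$.
\end{prop}

\begin{proof}
The space $BG$ is the union of the spaces $BG_i$ along the circle $m$. Coning off this circle gives $Z'_K\simeq\bigvee_iZ'_{K_i}$. Now apply Lemma~\ref{lemm:wedge} and Propositions~\ref{prop:aspherical} and~\ref{prop:spherical}.
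\end{proof}

\begin{prop}\label{prop:reduction}
The following hold.
\begin{itemize}
\item[$(1)$] If $d=\infty$, then $F_K\simeq S^1\times\Omega(S^3\vee Z'_K)$.
\item[$(2)$] If $d<\infty$, and $q$ is $\infty$ or prime to $d$, then $\Psi_q(K)=\Phi_q(\Omega Z'_K)$.
\item[$(3)$] If $d<\infty$ and $q$ is a power of a prime divisor of $d$, then $\Psi_q(K)=\Psi_q(K_1)$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Here $BA=S^1$, so $Z_K$ is obtained from $Z'_K$ by attaching a single $3$-cell. Since $Z'_K$ is $2$-connected, $Z_K\simeq S^3\vee Z'_K$. The map $S^1\to Z_K$ is null-homotopic, so its homotopy fiber is $S^1\times\Omega Z_K$.

For (2) and (3) we use two standard facts. First, for a subring $\Bbbk\subset\mathbb Q$, a $\Bbbk$-homology equivalence of simply connected spaces induces one of their loop spaces. Second, the fibration $\Omega Z_K\to F_K\to BA$ has constant homology coefficients, since it is pulled back from the simply connected space $Z_K$.

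(2) The space $BA$ is $\Z[1/d]$-acyclic, and $H_*(Z_K,Z'_K)\cong\tilde H_{*-2}(BA)$. So both maps $\Omega Z'_K\to\Omega Z_K\to F_K$ are $\Z[1/d]$-homology equivalences.

(3) Write $K=K_1\#K'$ as in Lemma~\ref{lemm:finite_d}. We may assume that $K'$ is nontrivial. Then $n=2$ and $d\in\{2,4\}$, so $q$ is a power of $2$. Since $P\subset G_1$, the space $Z_K$ is obtained from $Z_{K_1}$ by attaching the spaces $BG_i$ with $i\geq2$ along the circle $m$. For these $i$ the group $\Gamma_i$ has odd order, so $\langle m\rangle\to G_i$ is a $\Z_{(2)}$-homology equivalence. Hence so is $Z_{K_1}\to Z_K$. Comparing the Serre spectral sequences over $BA$, we see that so is $F_{K_1}\to F_K$.
\end{proof}

\subsection{Quandle homology groups}
We can now state the main result.

\begin{theo}\label{theo:main}
Let $K$ be an oriented knot and let $n>1$. The groups $H^Q_k(Q_n(K))$ are finitely generated, and they are determined by the following values of $\Psi_q(K)$.
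\begin{itemize}
\item[$(1)$] If $d=\infty$, then
\[
\Psi_q(K)=\frac1{1-t-u_q}.
\]
\item[$(2)$] If $d<\infty$, and $q$ is $\infty$ or prime to $d$, then
\[
\Psi_q(K)=\frac1{1-(1+t)u_q}.
\]
\item[$(3)$] If $d<\infty$ and $q$ is a power of a prime divisor of $d$, then
\[
\Psi_q(K)=\frac{1-t+[d]\,t+[N/\delta]\,t^2}{1-t-[\delta]\,t^2-[e]\,t^3},
\]
where $N$, $e$ and $\delta$ are the entries of Table~\ref{table} for the summand $K_1$.
\end{itemize}
\end{theo}

\begin{proof}
In case (1), Lemma~\ref{lemm:wedge} and Propositions~\ref{prop:Zprime} and~\ref{prop:reduction} give
\[
\Psi_q(K)=\frac{1+t}{1-t^2-(1+t)u_q}=\frac1{1-t-u_q}.
\]
Cases (2) and (3) follow from Proposition~\ref{prop:reduction} together with Propositions~\ref{prop:Zprime} and~\ref{prop:spherical}, respectively.
\end{proof}

\begin{cor}\label{cor:fibonacci}
Let $K$ be a connected sum of $r\geq1$ prime knots whose $n$-fold cyclic branched covers have infinite fundamental groups; the last condition is automatic for $n>5$. Then $H^Q_k(Q_n(K))\cong\Z^{f_k}$ for all $k\ge1$, where $f_1=f_2=1$ and $f_k=f_{k-1}+rf_{k-2}$.
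\end{cor}

\begin{proof}
Here $d=\infty$, and $\Psi_q(K)=1/(1-t-rt^2)$ is independent of $q$.
\end{proof}

\begin{cor}\label{cor:third}
For a nontrivial knot $K$, we have
\[
H^Q_3(Q_n(K))\cong
\begin{cases}
\Z^{r+1}\oplus\bigoplus_{i=1}^h\Z/N_i&\text{if }d=\infty,\\[3pt]
\Z/\delta\oplus\Z/(N_1/\delta)\oplus\bigoplus_{i=2}^h\Z/N_i&\text{if }d<\infty.
\end{cases}
\]
\end{cor}

\begin{proof}
Modulo $t^3$, the three series of Theorem~\ref{theo:main} are
\[
1+t+(1+r+s_q)t^2,\qquad 1+s_qt^2,\qquad 1+[d]t+\bigl([d]+[\delta]+[N_1/\delta]\bigr)t^2 .
\]
Compare these with the definition of $\Psi_q(K)$. In the second case $q$ is prime to $\delta$, and in the third case $q$ divides no $N_i$ with $i\geq2$.
\end{proof}

\begin{remark}
For the tetrahedral quandle $Q_3(3_1)$, Theorem~\ref{theo:main} gives
\[
\sum_k\nu_2(H_k^Q)\,t^k=\frac{t^2(1+t)}{1-t-t^2-t^3},\qquad\sum_k\nu_4(H^Q_k)\,t^k=\frac{t^3}{1-t-t^3},
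\]
and no other torsion. This agrees with \cite{NosakaA}, and with the values for $k\le7$ computed in \cite{NP}. For the octahedral quandle $Q_4(3_1)$, the series $\Psi_2$, $\Psi_4$, $\Psi_8$ and $\Psi_3$ are
\[
\frac{1+t^2}{1-t-t^3},\qquad\frac{1+t^2}{1-t},\qquad\frac{1-t+t^2}{1-t},\qquad\frac{1-t+t^2}{1-t-t^3},
\]
and all other $\Psi_q$ equal $1$. So its groups in degrees $2,3,4,5$ are $\Z/4$, $\Z/24$, $\Z/2\oplus\Z/12$ and $\Z/2\oplus\Z/24$.
\end{remark}

\subsection{Characterizations of some knots}

\begin{theo}\label{theo:detect}
$(1)$ For every $n>1$, the group $H^Q_3(Q_n(K))$ vanishes only for the unknot.
$(2)$ For every $n>2$, it determines the number of prime summands of $K$. It also determines the number of trefoil summands for $n=3,4,5$, and the number of cinquefoil summands for $n=3$.
$(3)$ The groups $H^Q_2(Q_n(K))$ and $H^Q_3(Q_n(K))$ together determine $H^Q_k(Q_n(K))$ for all $k$.
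\end{theo}

\begin{proof}
Write $H=H_3^Q(Q_n(K))$. It is zero for the unknot, whose knot $n$-quandle is a point.

(1) This follows from Corollary~\ref{cor:third}, since $N>1$ throughout Table~\ref{table}.

(2) Suppose that $H$ is finite. Then $K$ is trivial or a spherical prime knot by Lemma~\ref{lemm:finite_d}, and $|H|$ tells which knot of the table occurs, if any. Suppose that $H$ is infinite. Then $r=\rank H-1$, and $h=\nu_2(H)$ because all $N_i$ are even when $n>2$. For $n=4,5$ every spherical summand is a trefoil. For $n=3$, exactly $\nu_5(H)$ of them are cinquefoils and the others are trefoils.

(3) The order of $H_2^Q(Q_n(K))$ is $d$. In cases (1) and (2) of Theorem~\ref{theo:main}, the number $r$ is determined by $\rank H$, and $s_q=\nu_q(H)$. In case (3), let $q$ be a power of the prime $p$. The $p$-primary part of $H$ is that of $\Z/\delta\oplus\Z/(N_1/\delta)$, and $\delta$ divides $N_1/\delta$. So $H$ determines the $p$-parts of $\delta$ and $N_1$, and hence that of $e=N_1/d$.
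\end{proof}

\section{Related results}\label{sect:related}

The same method applies to three other families of quandles.

\subsection{Knot quandles of twist spins}
Let $\tau^nK$ be the $n$-twist spin of $K$. By Inoue's theorem \cite{Inoue}, its knot quandle is $\Gamma$ with the operation $x*y=m^{-1}xy^{-1}my$; see \cite[Subsection~3.2]{TT}. This is the coset quandle $\langle m\rangle\backslash G$. Theorem~\ref{theo:model} and Proposition~\ref{prop:Zprime} therefore give the following.

\begin{theo}
For every oriented knot $K$ and every $n>1$, we have $H^Q_{k+1}(Q(\tau^nK))\cong H_k(\Omega Z'_K)$. The series $\Phi_q$ of this graded group is $1/(1-(1+t)u_q)$.
\end{theo}

\subsection{Knot quandles}
The next statement is due to Eisermann \cite{Eisermann} for $k=2$ and to Nosaka \cite[Theorem~A.1]{Nosaka16} for $k=3$. Compare the description of the rack space of a link in \cite{FRS}.

\begin{prop}
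For a nontrivial knot $K$, we have $H^Q_k(Q(K))\cong\Z$ for all $k\geq1$.
\end{prop}

\begin{proof}
The quandle $Q(K)$ is the coset quandle of the knot group by its peripheral subgroup $\Z^2$ \cite{Joyce}. Since $E(K)$ is aspherical, the space $Z$ of Theorem~\ref{theo:model} is $E(K)\cup(S^1\times D^2)=S^3$. So the homotopy fiber is $S^1\times\Omega S^3$.
\end{proof}

\subsection{The $n$-quandles of links}
For an oriented link $L$, let $M^n_L$ be the $n$-fold cyclic branched cover given by the total linking number.

\begin{theo}\label{theo:link}
Let $L$ be an oriented non-split link with $c$ components which is a connected sum of prime links $L_1,\dots,L_r$, where $r\geq1$. Suppose that every $\pi_1(M^n_{L_i})$ is infinite. Then all the groups $H^Q_k(Q_n(L))$ are free abelian, and
\[
\sum_{k\geq1}\rank H^Q_k(Q_n(L))\,t^{k-1}=\frac{c}{1-ct-rt^2}.
\]
\end{theo}

\begin{proof}
Define $W$, $G$ and $\sigma$ as for knots, and let $W_i$ be the mapping torus for $L_i$. The components $\tilde K_j$ of the branch set give tori $T_j\subset W$ and subgroups $P_j=\langle l_j\rangle\times\langle m_j\rangle$ of $G$. By \cite{HS}, the quandle $Q_n(L)$ is the coset quandle $\bigsqcup_jP_j\backslash G$.

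Each $M^n_{L_i}$ is irreducible by the equivariant sphere theorem \cite{MY}, and hence aspherical. As in \cite[Proposition~5.7]{TT}, every component of its branch set has infinite order in the fundamental group. Otherwise a transformation of prime order would act on the contractible universal cover with a circle as a component of its fixed set, contrary to Smith theory \cite[Chapter~III]{Bredon}. Projecting $\pi_1(M^n_L)$ to a free factor, we see that every $l_j$ has infinite order. The space $Z$ of Theorem~\ref{theo:model} is simply connected, because the $m_j$ normally generate $G$. So each of the $c$ homotopy fibers is $S^1\times\Omega Z$.

We compute $H_*(Z)$. The $\varphi$-invariant rational homology of a branched cover is that of $S^3$, so $W$ and all $W_i$ have the rational homology of $S^1\times S^3$. The space $BG$ is obtained by gluing the $W_i$ in a tree pattern along circles, each of infinite order in homology. Hence $H_1(G)$ has rank one, $H_2(G)$ is finite, $H_3(G)\cong\bigoplus_iH^1(W_i)\cong\Z^r$, and $H_4(G)$ is free on the classes $[W_i]$. The group $H_k(Z,BG)$ is $\Z^c$ for $k=2,3$ and zero otherwise. It follows that $H_2(Z)$ has rank $c-1$, that $H_3(Z)\cong\Z^{r+c}$, that $H_4(Z)=H_4(G)$, and that the higher groups vanish.

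To see that $H_2(Z)$ is free, put $Z_0=W\cup\bigcup_j(\tilde K_j\times D^2)$. The group $H_2(Z_0)$ has rank $c-1$, and it maps onto $H_2(Z)$ because $W\to BG$ is $2$-connected. It embeds in
\[
H_2\Bigl(W,\bigcup_jT_j\Bigr)\cong H^2\Bigl(W\setminus\bigcup_jT_j\Bigr).
\]
The space $W\setminus\bigcup_jT_j$ is a principal circle bundle over $S^3\setminus L$ with the section $\sigma$. So it is $(S^3\setminus L)\times S^1$, whose cohomology is torsion free. Thus $H_2(Z)\cong\Z^{c-1}$.

A minimal CW model of $Z$ is therefore a wedge of $2$-spheres and $3$-spheres with $r$ four-cells attached. The attaching maps are trivial in homology, so they are combinations of Hopf maps and Whitehead products of the $2$-spheres. Their coefficients are given by the cup products $H^2(Z)\otimes H^2(Z)\to H^4(Z)$. These products vanish on every $[W_i]$, since $H^2(W_i)$ is finite. So $Z$ is a wedge of spheres, and \eqref{eq:james} gives, for every $q$,
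\[
1-w_q(Z)=1-(c-1)t-(r+c)t^2-rt^3=(1+t)(1-ct-rt^2).
\]
The theorem follows from Theorem~\ref{theo:model}.
\end{proof}

We have not determined the homology for links outside the hypotheses of Theorem~\ref{theo:link}, such as the dihedral quandles of even order. For a link with several components and a spherical branched cover, the analogue of $\hat Z$ is not $2$-connected, so Lemma~\ref{lemm:lens} does not apply.

\end{document}
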